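\documentclass[12pt]{amsart}
\usepackage{amssymb,a4wide}

\def\QQ{{\mathbb Q}}
\def\RR{{\mathbb R}}
\def\fF{{\mathcal F}}
\def\link{{\rm lk}}
\def\dir{{\rm dir}}
\def\KR{{\rm K}}
\def\LR{{\rm L}}
\def\sm{\smallsetminus}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title{Monomial bases and cubical local $h$-vectors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Athanasiadis proved that the short cubical local $h$-vector of a locally
quasi-geometric cubical subdivision of a cube is nonnegative, by adapting a
homological argument of Stanley. A simpler proof is given, in which the entries
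of this vector are shown by linear algebra to count the monomials in a basis.
The same proof covers quasi-geometric triangulations of simplices and a class of
CW-regular subdivisions. Short proofs of the locality and symmetry of cubical
local $h$-vectors are included.
\end{abstract}

\maketitle

\section{Introduction}
\label{sec:intro}

Local $h$-vectors were introduced by Stanley \cite{Sta92} to measure the effect of
subdivision on the $h$-vector of a simplicial complex. Athanasiadis \cite{Ath12a}
developed their cubical counterpart, based on the short and long cubical
$h$-vectors of Adin \cite{Ad96}. He showed that cubical local $h$-vectors express
the $h$-vector of a subdivision as a sum of local contributions, that they are
symmetric and, most substantially, that the short ones are nonnegative for
locally quasi-geometric subdivisions \cite[Theorem 4.3]{Ath12a}.

The proof of nonnegativity in \cite{Ath12a} extends that of
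\cite[Theorem 4.6]{Sta92}. One arranges the face rings of the restrictions of a
vertex link into a chain complex and proves this complex exact. One then divides
by a special system of parameters, one element at a time, and shows that
exactness survives each step; this requires the exactness of an auxiliary complex
of kernels. The same method underlies the theory of relative local $h$-vectors of
quasi-geometric triangulations \cite{Ath12b} and the resolutions of Larson, Payne
and Stapledon \cite{LPS23}. For subdivisions of fans there is another route,
through the decomposition theorem for sheaves on fans of Barthel, Brasselet,
Fieseler and Kaup \cite{BBFK02} and Bressler and Lunts \cite{BL03}; see
\cite{Kar19}. That route is formulated for geometric subdivisions, whereas those
of \cite{Ath12a} are only topological.

This paper proves the nonnegativity theorem in full generality
(Theorem~\ref{thm:nonn}) with no chain complexes of modules and no sheaves. For
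each face of the cube we choose a maximal set of interior monomials which are
independent modulo the parameters. Two short arguments show that the union of
these sets is a basis. Independence follows by restricting a relation to a
minimal face. Spanning follows because any monomial outside the span could be
traded for one with a larger carrier. Inclusion-exclusion then finishes the
proof. Apart from Hall's marriage theorem and the local homology of manifolds,
the only input is the textbook description of the face ring of a Cohen-Macaulay
complex as a free module (Proposition~\ref{prop:free}), on which the earlier
proof also rests. No result of \cite{Ath12a} or \cite{Sta92} is assumed.

Several ingredients are borrowed. The passage to vertex links is from
\cite{Ath12a}. Special parameters, and the module spanned by the interior
monomials, are due to Stanley \cite{Sta92}; our construction of the parameters is
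essentially that of \cite[Section 2]{LPS23}. The idea of splitting a free module
into summands indexed by faces is that of the decomposition theorem
\cite{BBFK02, BL03}, of which our basis is an elementary counterpart. What is
offered as new is the direct argument for this basis, which replaces all the
exactness arguments mentioned above.

Section~\ref{sec:back} fixes notation and Section~\ref{sec:short} recalls the
short cubical local $h$-vector. Section~\ref{sec:main} states its main properties
and derives locality and symmetry from the binomial theorem and Euler's relation.
Nonnegativity is proved in Section~\ref{sec:nonn}, which depends only on
Section~\ref{sec:back} and Definition~\ref{def:short}. Sections~\ref{sec:long}
and~\ref{sec:gen} treat the long cubical local $h$-vector and more general
subdivisions.

\section{Face rings, cubical complexes and subdivisions}
\label{sec:back}

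This section collects the definitions and standard facts which are needed later.
All complexes are finite, homology has real coefficients and inequalities between
polynomials are coefficientwise. We write $[d] = \{1,\dots,d\}$.

\subsection{Simplicial complexes}
The $h$-polynomial of a simplicial complex $\Delta$ of dimension $n-1$ is
\[ h(\Delta, x) \ = \ \sum_{E \in \Delta} x^{|E|} (1-x)^{n-|E|}. \]
The face ring $\RR[\Delta]$ is the quotient of the polynomial ring in variables
$z_u$, one for each vertex $u$, by the monomials whose support is not a face. The
remaining monomials form a vector space basis. The \emph{void} complex has no
faces, not even $\varnothing$; its $h$-polynomial and face ring are zero. We call
$\Delta$ \emph{Cohen-Macaulay} if, for every $E \in \Delta$, the reduced homology
of $\link_\Delta(E)$ vanishes below the dimension of this link. The following
standard statement combines theorems of Reisner and of Kind and Kleinschmidt; see
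\cite[Sections I.5 and II.4 and Lemma III.2.4]{StaCCA}.

\begin{proposition} \label{prop:free}
Let $\Delta$ be Cohen-Macaulay of dimension $n-1$ and let
$\theta_i = \sum_u a_{iu} z_u$ for $i \in [n]$. Suppose that, for every
$E \in \Delta$, the columns of the real matrix $(a_{iu})$ indexed by $E$ are
linearly independent. Then $V = \RR[\Delta]/(\theta_1,\dots,\theta_n)$ has Hilbert
series $h(\Delta,x)$. Moreover, homogeneous elements whose images form a basis of
$V$ form a basis of $\RR[\Delta]$ as a module over the polynomial ring
$\RR[t_1,\dots,t_n]$, where $t_i$ acts as $\theta_i$.
\end{proposition}

\subsection{Cubical complexes}
A \emph{cubical complex} is a meet-semilattice $\KR$, with least element
$\varnothing$, in which each interval $[\varnothing, F]$ is the face lattice of a
cube. We write $\fF(\KR)$ for the poset of nonempty faces. Its closed intervals
are Boolean lattices, and topological statements about $\KR$ refer to its order
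complex. The faces containing a given $G \in \fF(\KR)$ form the face poset of a
simplicial complex $\link_\KR(G)$. For a vertex $v$, the face of $\link_\KR(v)$
which corresponds to $G \ge v$ is the set of the $\dim G$ edges of $G$ at $v$.

For $\KR$ of dimension $d$, the \emph{short cubical $h$-polynomial} \cite{Ad96} is
\[ h^{(sc)}(\KR,x) \ = \sum_{G \in \fF(\KR)} (2x)^{\dim G} (1-x)^{d-\dim G}. \]
Since $G$ has $2^{\dim G}$ vertices, for pure $\KR$ we get Hetyei's formula
\cite[Theorem 9]{Ad96}
\begin{equation} \label{eq:hetyei}
h^{(sc)}(\KR,x) \ = \ \sum_v h(\link_\KR(v), x),
\end{equation}
where $v$ runs over the vertices of $\KR$.

\begin{lemma} \label{lem:links}
Let $\KR$ be homeomorphic to a $k$-dimensional manifold, possibly with boundary,
and let $G \in \fF(\KR)$. Then $\link_\KR(G)$ has dimension $k - \dim G - 1$. It has
the homology of a sphere of that dimension if $G$ is an interior face, and is
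acyclic otherwise. In particular, vertex links are Cohen-Macaulay of dimension
$k-1$.
\end{lemma}

\begin{proof}
Being a manifold, $\KR$ is pure of dimension $k$. In the order complex, the link
of the point $G$ is the join of a $(\dim G - 1)$-sphere with the barycentric
subdivision of $\link_\KR(G)$. Thus $\widetilde{H}_j(\link_\KR(G))$ is the local
homology of the manifold at that point in degree $j + \dim G + 1$. For the last
assertion, note that the links in $\link_\KR(v)$ are the complexes $\link_\KR(G)$
with $G \ge v$.
\end{proof}

\subsection{Cubical subdivisions}
The following notions are from \cite{Ath12a}. A \emph{cubical subdivision} of $\KR$
consists of a cubical complex $\KR'$ and a map $\sigma: \fF(\KR') \to \fF(\KR)$ such
that, for each $F \in \fF(\KR)$, the \emph{restriction}
\[ \KR'_F \ = \ \{\varnothing\} \cup \{G \in \fF(\KR') : \sigma(G) \le F\} \]
is a subcomplex homeomorphic to a ball of dimension $\dim F$, with $\sigma^{-1}(F)$
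as its set of interior faces. We call $\sigma(G)$ the \emph{carrier} of $G$. As
restrictions are subcomplexes, $\sigma$ is order-preserving.

A subdivision $\Gamma$ of a cube $C$ is \emph{locally quasi-geometric} if
$\dim F \ge \dim G$ whenever $G \in \fF(\Gamma)$, $v$ is a vertex of $G$ and
$F \in \fF(C)$ contains the carriers of all edges of $G$ at $v$. A subdivision of a
cubical complex is locally quasi-geometric if all its restrictions are.

\section{The short cubical local $h$-vector}
\label{sec:short}

This section recalls the main definition and relates it to interior faces.

\begin{definition} \label{def:short} (\cite[Definition 3.1]{Ath12a})
The \emph{short cubical local $h$-polynomial} of a cubical subdivision $\Gamma$ of a
$d$-dimensional cube $C$ is
\[ \ell_C(\Gamma,x) \ = \sum_{F \in \fF(C)} (-1)^{d-\dim F} \, h^{(sc)}(\Gamma_F,x). \]
Its sequence of coefficients is the \emph{short cubical local $h$-vector}.
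\end{definition}

Given a cubical subdivision $\KR'$ of $\KR$ and $F \in \fF(\KR)$, we abbreviate
$h_F = h^{(sc)}(\KR'_F,x)$ and $\ell_F = \ell_F(\KR'_F,x)$ and set
\[ h^\circ_F \ = \sum_{\sigma(E) = F} (2x)^{\dim E} (1-x)^{\dim F - \dim E}. \]
The first formula below is a form of \cite[Proposition 3.4]{Ath12a}. The
computation is the Boolean case of the incidence algebra method of
\cite[Part II]{Sta92}.

\begin{proposition} \label{prop:interior}
For every $G \in \fF(\KR)$, with sums over nonempty faces $F$,
\begin{equation} \label{eq:interior}
\ell_G \, = \sum_{F \le G} (-x)^{\dim G - \dim F} \, h^\circ_F
\qquad \text{and} \qquad
h^\circ_G \, = \sum_{F \le G} x^{\dim G - \dim F} \, \ell_F .
\end{equation}
\end{proposition}

\begin{proof}
For $a \in \RR[x]$ and $f: \fF(\KR) \to \RR[x]$, let
$(U_a f)_G = \sum_{F \le G} a^{\dim G - \dim F} f_F$. Intervals in $\fF(\KR)$ are
Boolean, so $U_a U_b = U_{a+b}$ by the binomial theorem, and $U_0$ is the identity.
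The definitions say that $h = U_{1-x} h^\circ$ and $\ell = U_{-1} h$. Hence
$\ell = U_{-x} h^\circ$ and $h^\circ = U_x \ell$.
\end{proof}

\section{Locality, symmetry and monotonicity}
\label{sec:main}

The three theorems of this section are Theorems 4.1, 4.2 and 4.3 of
\cite{Ath12a}. The first two are proved here and the third in
Section~\ref{sec:nonn}.

\begin{theorem} \label{thm:local}
If $\KR'$ is a cubical subdivision of a pure cubical complex $\KR$, then
\[ h^{(sc)}(\KR',x) \ = \sum_{F \in \fF(\KR)} \ell_F(\KR'_F,x) \, h(\link_\KR(F),x). \]
\end{theorem}

\begin{proof}
Let $d = \dim \KR$. Grouping the faces of $\KR'$ by carrier and using
(\ref{eq:interior}), we get
\[ h^{(sc)}(\KR',x) \, = \sum_{G \in \fF(\KR)} (1-x)^{d-\dim G} \, h^\circ_G
   \, = \sum_{F \in \fF(\KR)} \ell_F \sum_{G \ge F} x^{\dim G - \dim F} (1-x)^{d-\dim G}. \]
By purity, the inner sum is $h(\link_\KR(F),x)$.
\end{proof}

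\begin{theorem} \label{thm:symm}
If $\Gamma$ is a cubical subdivision of a $d$-dimensional cube $C$, then
$x^d \, \ell_C(\Gamma,1/x) = \ell_C(\Gamma,x)$.
\end{theorem}

\begin{proof}
Let $F \in \fF(C)$ have dimension $k$. Counting the faces of a cube $G$ gives
$2^{\dim G} = \sum_{\varnothing \ne E \le G} (2x)^{\dim E} (1-x)^{\dim G - \dim E}$.
Hence, with $E$ and $G$ running over $\fF(\Gamma_F)$,
\[ x^k h_F(1/x) \, = \sum_G 2^{\dim G} (x-1)^{k - \dim G}
   \, = \sum_E (2x)^{\dim E} (1-x)^{k-\dim E} \sum_{G \ge E} (-1)^{k - \dim G}. \]
The inner sum is $(-1)^{k - \dim E - 1}$ times the reduced Euler characteristic of
$\link_{\Gamma_F}(E)$. By Lemma~\ref{lem:links}, it is $1$ for interior $E$ and $0$
otherwise. Thus $x^k h_F(1/x) = h^\circ_F$, and so
$x^d \, \ell_C(\Gamma,1/x) = \sum_{F} (-x)^{d-\dim F} h^\circ_F$. This equals
$\ell_C(\Gamma,x)$ by (\ref{eq:interior}).
\end{proof}

\begin{theorem} \label{thm:nonn}
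If $\Gamma$ is a locally quasi-geometric cubical subdivision of a cube $C$, then
$\ell_C(\Gamma,x) \ge 0$.
\end{theorem}

\begin{corollary} \label{cor:monotone}
Let $\KR$ be a pure cubical complex in which the links of all faces of positive
dimension are Cohen-Macaulay over some field. Then
$h^{(sc)}(\KR',x) \ge h^{(sc)}(\KR,x)$ for every locally quasi-geometric cubical
subdivision $\KR'$ of $\KR$.
\end{corollary}

\begin{proof}
We have $\ell_F = 1$ for each vertex $F$, so Theorem~\ref{thm:local} and
(\ref{eq:hetyei}) give
\begin{equation} \label{eq:difference}
h^{(sc)}(\KR',x) - h^{(sc)}(\KR,x) \ = \sum_{\dim F \ge 1} \ell_F(\KR'_F,x) \,
h(\link_\KR(F),x).
\end{equation}
Apply Theorem~\ref{thm:nonn} and the nonnegativity of $h$-polynomials of
Cohen-Macaulay complexes \cite[Chapter II]{StaCCA}.
\end{proof}

Purity is implicit in \cite[Corollary 4.6]{Ath12a} and cannot be omitted:
bisecting a pendant edge attached to a square adds $1-x^2$ to $h^{(sc)}$.

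\section{Nonnegativity via monomial bases}
\label{sec:nonn}

This section deduces Theorem~\ref{thm:nonn} from the following statement about
simplicial complexes, and then proves that statement.

\begin{theorem} \label{thm:basis}
Let $\Delta$ be a simplicial complex and let $\tau: \Delta \to 2^{[d]}$ preserve
inclusions. For $S \subseteq [d]$, set
$\Delta_S = \{E \in \Delta : \tau(E) \subseteq S\}$. Assume that:
\begin{itemize}
\item[(i)] each $\Delta_S$ is either void or Cohen-Macaulay of dimension $|S|-1$;
\item[(ii)] $\left| \bigcup_{u \in E} \tau(u) \right| \ge |E|$ for every $E \in \Delta$.
\end{itemize}
Then
\begin{equation} \label{eq:alternating}
\sum_{S \subseteq [d]} (-1)^{d-|S|} \, h(\Delta_S,x) \ \ge \ 0.
\end{equation}
\end{theorem}

\begin{proof}[Proof of Theorem \ref{thm:nonn}]
Let $C = [0,1]^d$. By (\ref{eq:hetyei}), the polynomial $\ell_C(\Gamma,x)$ is the
sum, over the vertices $v$ of $\Gamma$, of
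\begin{equation} \label{eq:vertex}
\sum_{F \ge \sigma(v)} (-1)^{d-\dim F} \, h(\link_{\Gamma_F}(v),x).
\end{equation}
Fix $v$. Let $\dir(F)$ be the set of coordinates which are not constant on $F$, so
that $|\dir(F)| = \dim F$. This map identifies the interval $[\sigma(v),C]$ with the
poset of subsets of $[d]$ containing $D = \dir(\sigma(v))$. Take
$\Delta = \link_\Gamma(v)$ and $\tau(E) = \dir(\sigma(G))$, where $G \ge v$ is the face
of $\Gamma$ corresponding to $E$.

If $D \not\subseteq S$, then $\Delta_S$ is void. Otherwise
$\Delta_S = \link_{\Gamma_F}(v)$ for the face $F \ge \sigma(v)$ with $\dir(F) = S$.
Thus (\ref{eq:vertex}) is the left-hand side of (\ref{eq:alternating}), and (i)
holds by Lemma~\ref{lem:links}. For nonempty $E \in \Delta$, the face
$F \ge \sigma(v)$ with $\dir(F) = \bigcup_{u \in E} \tau(u)$ contains the carriers of
all edges of $G$ at $v$. Hence $\dim F \ge \dim G = |E|$, which is (ii).
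\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:basis}]
We first choose parameters. For $i \in [d]$, let $\theta_i = \sum_u a_{iu} z_u$,
where $a_{iu} = 0$ if $i \notin \tau(u)$ and the other $a_{iu}$ are real numbers
algebraically independent over $\QQ$. Given $E \in \Delta$, condition (ii) for the
subsets of $E$ and Hall's marriage theorem provide distinct indices
$i_u \in \tau(u)$, for $u \in E$. The minor of $(a_{iu})$ with these rows and with
columns $E$ is nonzero, since its term $\pm \prod_{u \in E} a_{i_u u}$ cannot cancel.
So the columns indexed by $E$ are independent. If $E \in \Delta_S$, they vanish
outside the rows in $S$. Therefore, whenever $\Delta_S$ is not void,
Proposition~\ref{prop:free} applies to it and the forms $\theta_i$ with $i \in S$.
We write
\[ A_S = \RR[\Delta_S], \qquad V_S = A_S / (\theta_1,\dots,\theta_d) A_S, \qquad
   R_S = \RR[t_i : i \in S], \]
and note that $\theta_i$ acts as zero on $A_S$ for $i \notin S$.

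The \emph{type} $\tau(m)$ of a nonzero monomial $m \in \RR[\Delta]$ is the value of
$\tau$ on its support. For $T \subseteq S$, the restriction map $A_S \to A_T$ kills
exactly those monomials whose type is not contained in $T$. It commutes with the
$\theta_i$, and so induces a map $V_S \to V_T$. Since $\tau$ preserves inclusions,
\begin{equation} \label{eq:raise}
\theta_i m \text{ is a linear combination of monomials whose types contain }
\tau(m) \cup \{i\}.
\end{equation}

For each $T \subseteq [d]$, let $B_T$ be a maximal set of monomials of type $T$
which are linearly independent in $V_T$. We claim that, for every $S$,
\[ B(S) \, := \, \bigcup_{T \subseteq S} B_T \quad \text{is a basis of } V_S. \]
The claim gives $h(\Delta_S,x) = \sum_{T \subseteq S} \sum_{b \in B_T} x^{\deg b}$. By
inclusion-exclusion, the left-hand side of (\ref{eq:alternating}) then equals
$\sum_{b \in B_{[d]}} x^{\deg b}$, which proves the theorem.

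\smallskip
\emph{Independence.} Given a nontrivial relation among the elements of $B(S)$ in
$V_S$, let $T$ be minimal among the types which occur in it. Restricting to $V_T$
leaves a nontrivial relation among the elements of $B_T$, which is impossible.

\smallskip
\emph{Spanning.} We use induction on $|S|$. Thus, by
Proposition~\ref{prop:free}, we may assume that $B(T)$ is an $R_T$-basis of $A_T$
for all $T \subsetneq S$. Suppose that some monomial $m$ lies outside the span of
$B(S)$ in $V_S$, and choose one whose type $T$ is maximal. Then $T \ne S$, by the
choice of $B_S$. So we can write
\[ m \ = \sum_{b \in B(T)} p_b \, b \quad \text{in } A_T, \qquad \text{with } p_b \in R_T. \]
Let $i \in T$. Restriction to $A_{T \sm \{i\}}$ kills $m$ and $\theta_i$, and turns
this equation into
\[ 0 \ = \sum_{b \in B(T \sm \{i\})} (p_b|_{t_i = 0}) \, b . \]
As $B(T \sm \{i\})$ is a basis, it follows that $t_i$ divides $p_b$ whenever
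$i \in T \sm \tau(b)$. By (\ref{eq:raise}), the difference $m - \sum_b p_b \, b$, now
computed in $A_S$, involves only monomials whose types contain $T$. It restricts
to zero in $A_T$, so these types contain $T$ strictly. By the maximality of $T$,
the difference lies in the span of $B(S)$ in $V_S$. But $p_b \, b = p_b(0) \, b$ in
$V_S$, so $m$ lies in that span too. This contradiction proves the claim.
\end{proof}

\begin{example}
Let $v$ be a corner of a subdivided square, lying on two boundary edges
$u_1, u_2$ and one interior edge $w$. Then $\Delta$ is the path $u_1, w, u_2$, with
$\tau(u_i) = \{i\}$ and $\tau(w) = \{1,2\}$. We may take $B_\varnothing = \{1\}$,
$B_{\{1\}} = B_{\{2\}} = \varnothing$ and $B_{\{1,2\}} = \{z_w\}$, so $v$ contributes
$x$. For $m = z_{u_1}$, the spanning step writes $m$ as a multiple of $\theta_1$ in
$A_{\{1\}}$. The difference, computed in $A_{\{1,2\}}$, is a multiple of $z_w$, which
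has larger type. \qed
\end{example}

\begin{remark}
The proof shows that each contribution (\ref{eq:vertex}) is nonnegative, which is
\cite[Theorem 5.1]{Ath12a}. It also identifies this contribution with the Hilbert
series of the module $L_v(\Gamma)$ considered there, because that module is the
span of $B_{[d]}$ in $V_{[d]}$. \qed
\end{remark}

\section{The long cubical local $h$-vector}
\label{sec:long}

For completeness, this section transfers locality and symmetry to the long type,
as in \cite[Section 6]{Ath12a}. For $\KR$ of dimension $d$, with reduced Euler
characteristic $\widetilde{\chi}(\KR)$, the long cubical $h$-polynomial \cite{Ad96}
is defined by
\begin{equation} \label{eq:long}
(x+1) \, h^{(c)}(\KR,x) \ = \ 2^d + x \, h^{(sc)}(\KR,x) + (-2)^d \,
\widetilde{\chi}(\KR) \, x^{d+2}.
\end{equation}
Replacing $h^{(sc)}$ with $h^{(c)}$ in Definition~\ref{def:short} gives the
\emph{long cubical local $h$-polynomial} $\LR_C(\Gamma,x)$.

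\begin{corollary}
{\rm (a)} If $\Gamma$ is a cubical subdivision of a cube $C$ of dimension $d \ge 1$,
then $(x+1) \, \LR_C(\Gamma,x) = x \, \ell_C(\Gamma,x)$ and
$x^{d+1} \, \LR_C(\Gamma,1/x) = \LR_C(\Gamma,x)$.

{\rm (b)} If $\KR'$ is a cubical subdivision of a pure cubical complex $\KR$, then
\[ h^{(c)}(\KR',x) \ = \ h^{(c)}(\KR,x) \ + \sum_{\dim F \ge 1} \LR_F(\KR'_F,x) \,
   h(\link_\KR(F),x). \]
\end{corollary}

\begin{proof}
The first identity in (a) follows from (\ref{eq:long}), since
$\widetilde{\chi}(\Gamma_F) = 0$ for all $F \in \fF(C)$ and
$\sum_{F \in \fF(C)} (-1)^{d-\dim F} 2^{\dim F} = (2-2)^d = 0$. The second then follows
from Theorem~\ref{thm:symm}. The interior faces of a $k$-ball contribute $(-1)^k$ to
the Euler characteristic, so $\widetilde{\chi}(\KR') = \widetilde{\chi}(\KR)$. By
(\ref{eq:long}) and (a), multiplying (\ref{eq:difference}) by $x/(x+1)$ gives (b).
\end{proof}

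Whether $\LR_C(\Gamma,x) \ge 0$ for locally quasi-geometric $\Gamma$ is posed as a
question in \cite{Ath12a} and is not addressed here.

\section{Generalizations}
\label{sec:gen}

Theorem~\ref{thm:basis} makes no reference to cubes. Applied to a triangulation of
the simplex $2^{[d]}$ and its carrier map, it is Stanley's nonnegativity theorem
\cite[Corollary 4.7]{Sta92}, since (ii) then says that the triangulation is
quasi-geometric. It also yields the extension to CW-regular subdivisions in
\cite[Theorem 7.14]{Ath12a}, as follows.

Let $P$ be a finite graded poset with a maximum element $\hat{1}$ and rank function
$\rho$, and set $d = \rho(\hat{1})$. Let $\Gamma$ be a regular CW-complex in which the
intersection of two faces is always a face. Let $\sigma: \fF(\Gamma) \to P$ be such
that each $\Gamma_p = \{\varnothing\} \cup \sigma^{-1}(P_{\le p})$ is a subcomplex
homeomorphic to a $\rho(p)$-dimensional manifold, possibly with boundary. The
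locally quasi-geometric condition is defined as before, with $\rho(p)$ in place of
$\dim F$.

\begin{theorem} \label{thm:CW}
If all closed intervals in $P$ and in $\fF(\Gamma)$ are Boolean lattices and $\sigma$
is locally quasi-geometric, then
\begin{equation} \label{eq:CW}
\sum_{p \in P} (-1)^{d-\rho(p)} \sum_{v} h(\link_{\Gamma_p}(v),x) \ \ge \ 0,
\end{equation}
where $v$ runs over the vertices of $\Gamma_p$.
\end{theorem}

\begin{proof}
By the hypotheses on $\Gamma$, links of nonempty faces are simplicial complexes, and
Lemma~\ref{lem:links} holds for each $\Gamma_p$ with the same proof. For a vertex $v$
of $\Gamma$, choose $D \subseteq [d]$ with $|D| = \rho(\sigma(v))$ and an isomorphism
from $[\sigma(v),\hat{1}]$ to the poset of subsets of $[d]$ containing $D$. It sends
rank to cardinality. With this isomorphism in place of $\dir$, the proof of
Theorem~\ref{thm:nonn} shows that the contribution of $v$ to (\ref{eq:CW}) is
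nonnegative.
\end{proof}

In the notation of \cite[Section 7]{Ath12a}, Boolean intervals make $\xi$
identically $1$ and make $\gamma_t$ the number of vertices of $t$. Hence, for
$Q = \fF(\Gamma)$, the left-hand side of (\ref{eq:CW}) is the polynomial
$\ell_P(Q,x)$ of that paper.

\end{document}
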